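\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ent}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Discrete Boltzmann equations with transport noise]{Discrete Boltzmann equations with transport noise\\ {\small\emph{I\lowercase{nteraction estimates and global well-posedness}}}}
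\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an old problem whether discrete velocity models of the Boltzmann equation are globally well-posed for large data in more than one space dimension. We settle the two-dimensional problem in the presence of a transport noise of arbitrarily small intensity. For every model with binary collisions and every initial value of finite entropy on the two-dimensional torus there is exactly one adapted solution, and it is global. Almost surely, bounded solutions stay bounded and smooth solutions stay smooth. The noise only translates the densities, so it neither dissipates nor smooths them, and two scalar Brownian motions are enough.

In higher dimensions we obtain global distributional solutions for large data, a blow-up criterion, and global smooth solutions under fractional noise. The main tools are a stochastic version of Bony's interaction functional and an inequality for convex functions of the densities. Together they turn the entropy bound, which is critical in the plane, into a subcritical estimate.
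\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the discrete Boltzmann equation with randomly perturbed free flight:
\begin{equation}\label{eq:DBE}
\begin{cases}
df_i+v_i\cdot\nabla f_i\,dt+\sigma\nabla f_i\circ dW^i=Q_i(f)\,dt, &\text{on }\T^d,\\
f_i(0)=f_{0,i}\geq 0, & i\in\{1,\dots,N\}.
\end{cases}
\end{equation}
Here $f_i$ is the density of the particles with velocity $v_i\in\R^d$, and
\begin{equation}\label{eq:Q}
Q_i(f)=\sum_{j,k,l}A_{ij}^{kl}(f_kf_l-f_if_j)
\end{equation}
describes binary collisions. The $W^i$ are $\R^d$-valued Wiener processes which do not depend on the space variable, $\circ$ denotes Stratonovich integration, and $\sigma>0$.

For $\sigma=0$ these models have been studied since the work of Broadwell \cite{Bro}; see the survey \cite{PI}. If $d=1$, then bounded solutions are global. This was shown for small mass by Nishida and Mimura \cite{NM}, and for large data, in increasing generality, by Crandall and Tartar (see \cite{Tar}), Beale \cite{Bea} and Bony \cite{Bon}. Stability in $L^1$ was studied by Ha and Tzavaras \cite{HT}.

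Much less is known for $d\geq2$. The global results on bounded solutions that we know of require data which are small or close to an equilibrium (see \cite{Kaw,PI}). Whether blow-up can occur is a long-standing question already for the planar model with four velocities; see Bressan and Fonte \cite{BF}. Even weak solutions are hard to construct, since the velocity averaging behind the DiPerna--Lions theory \cite{DL} is not available for finitely many velocities. Arkeryd and Nouri have developed substitutes for it, which lead to renormalized solutions of planar problems (see e.g.\ \cite{AN}).

We prove that for $d=2$ the problem has a positive answer for every $\sigma>0$. Our main result, Theorem \ref{t:main}, has the following features:
\begin{itemize}
\item the data are arbitrarily large, and only need to have finite entropy;
\item $\sigma$ is arbitrarily small, and does not depend on the data;
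\item solutions are global with probability one;
\item uniqueness holds among all adapted solutions for which the products $f_if_j$, $i\neq j$, are integrable;
\item no geometric condition is imposed on the velocities.
\end{itemize}

\subsection{Criticality}
For $\sigma=0$, the equation on $\R^d$ is invariant under $f\mapsto\lambda f(\lambda t,\lambda x)$. Hence its critical Lebesgue space is $L^d$. The a priori bounds are those for the mass and for the entropy
\[
\Ent(f)=\sum_i\int_{\T^d}h(f_i)\,dx,\qquad h(s)=s\log s-s+1,
\]
and they reach the critical level only if $d=1$. For $\sigma>0$, the noise dominates the drift at small scales. The relevant scaling becomes $f\mapsto\lambda^2f(\lambda^2t,\lambda x)$, with critical space $L^{d/2}$. Thus the noise makes $d=2$ the critical dimension.

In spite of this scaling, \eqref{eq:DBE} is not parabolic. If $Q=0$, then $f_i(t)$ is a translate of $f_{0,i}$. The effect of the noise can only be seen in the products $f_if_j$ with $i\neq j$. Moreover, a logarithm is lost in comparison with the deterministic theory on the line. There one uses that the occupation measure of $t\mapsto(v_i-v_j)t$ has a bounded density. The occupation measure of planar Brownian motion is singular, and the density of its mean is unbounded. The entropy is just enough to compensate for this logarithm. It bounds the scale-invariant quantity which governs the problem, but does not make it small.

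\subsection{Interaction estimates}\label{ss:method}
Let $\bar f=\sum_if_i$, and let $G\geq0$ be a truncated fundamental solution of $-\sigma^2\Delta$, corrected for the drift. The scale-invariant quantity mentioned above is $\|G*\bar f\|_\infty$. In Section \ref{s:inter} we apply It\^o's formula to functionals of the form
\[
\sum_{i,j}\iint G(x-y)a_i(x)f_j(y)\,dx\,dy .
\]
Since $G$ does not depend on $j$, the collision terms in the equations for $f_j$ cancel. The singularity of $G$ produces the good term $\sum_{i\neq j}\int a_if_j\,dx$. In this way we can absorb sources for $a$ of size $\theta\sum_{i\neq j}a_if_j$, provided that $\theta\|G*\bar f\|_\infty\leq\frac12$. The second observation is that for $a_i=f_i^{1+\eps}$ one can take $\theta=O(\eps)$. Hence smallness of $\eps$ can replace smallness of the solution. The resulting $L^{1+\eps}$-bound is subcritical if $d=2$.

Several ingredients have well-known ancestors. Quadratic interaction functionals are the basis of \cite{Bon,HT}. For reaction--diffusion systems, the analogue of our estimate is the duality estimate, which gives weak solutions in all dimensions \cite{DFPV} and, after a small gain of integrability, smooth solutions in the plane \cite{CDF}. As in \cite{AV}, we absorb a critical nonlinearity up to a stopping time before which a scale-invariant quantity is small. To pass from $L^p$ to $L^\infty$ we use the It\^o--Tanaka trick (see \cite{FGP}).

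\subsection{Illustration}
Consider the planar Broadwell model. Its velocities are $v_1=-v_2=(1,0)$ and $v_3=-v_4=(0,1)$, and
\[
Q_1(f)=Q_2(f)=-Q_3(f)=-Q_4(f)=f_3f_4-f_1f_2 .
\]
Let $w^1,w^2$ be independent scalar Brownian motions, let $v^\perp$ be the rotation of $v$ by a right angle, and consider
\begin{equation}\label{eq:Broadwell}
df_i+v_i\cdot\nabla f_i\,dt+\sigma\,v_i\cdot\nabla f_i\circ dw^1+\sigma\,v_i^\perp\cdot\nabla f_i\circ dw^2=Q_i(f)\,dt .
\end{equation}
By Example \ref{ex:noise}, Theorem \ref{t:main} contains the following statement.

\begin{theorem}\label{t:intro}
Let $\sigma>0$, and let $f_0\in C^\infty(\T^2;\R^4)$ be nonnegative. Then \eqref{eq:Broadwell} has a unique global solution with initial value $f_0$, and a.s.
\[
f\in C([0,\infty);C^k(\T^2;\R^4))\qquad\text{for all }k\geq0 .
\]
\end{theorem}

\subsection{Regularization by noise}
Flandoli, Gubinelli and Priola \cite{FGP} showed that a spatially constant transport noise can restore uniqueness for a linear transport equation. For a translation-invariant nonlinear equation, such a noise is removed by a change of frame. It is therefore essential that in \eqref{eq:DBE} different velocities are displaced differently.

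Another approach uses noise of high frequency and large intensity, which acts like an additional diffusion. It delays blow-up with high probability for bounded sets of data; see \cite{FGL}, and \cite{Agr,JR} for recent work on fluid equations. For the Boltzmann equation with continuous velocities and a random force, Punshon-Smith and Smith \cite{PS} constructed renormalized martingale solutions. We are not aware of an earlier global well-posedness theorem for general large data for a multi-dimensional discrete Boltzmann equation, with or without noise.

\subsubsection*{Overview}
\begin{itemize}
\item Section \ref{s:prel} contains the assumptions, the notion of solution and the inequalities for the collision term.
\item In Section \ref{s:inter} we prove the interaction estimate, in any dimension.
\item In Section \ref{s:main} we state and prove the main result.
\item Section \ref{s:higher} deals with dimensions $d\geq3$.
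\end{itemize}

\subsubsection*{Notation}
\begin{itemize}
\item $\T^d=\R^d/\Z^d$ with $d\geq2$, and $\langle u,w\rangle=\int_{\T^d}uw\,dx$.
\item For $a=(a_i)_{i=1}^N$ we set $\bar a=\sum_ia_i$, $\|a\|_p^p=\sum_i\|a_i\|_{L^p}^p$ and $\|a\|_\infty=\max_i\|a_i\|_{L^\infty}$.
\item $\sum_{i\neq j}$ runs over ordered pairs, and $\I(a,b)=\sum_{i\neq j}\langle a_i,b_j\rangle$.
\item Implicit constants may depend on $d$, on the model and on the noise.
\end{itemize}

\section{Preliminaries}\label{s:prel}

\subsection{Assumptions on the collisions and the noise}
We work on a filtered probability space which satisfies the usual conditions. The following is in force throughout, except that the noise is changed in Subsection \ref{ss:frac}.

\begin{assumption}\label{ass:main}\
\begin{enumerate}[{\rm(1)}]
\item $A_{ij}^{kl}=A_{ji}^{kl}=A_{kl}^{ij}\geq0$, and $A_{ij}^{kl}=0$ unless $i,j,k,l$ are pairwise distinct. Moreover, $\Lambda:=\sum_{i,j,k,l}A_{ij}^{kl}>0$.
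\item $(W^1,\dots,W^N)$ is an $\R^{dN}$-valued Wiener process with respect to the filtration, with possibly degenerate covariance. For $i\neq j$, the covariance matrix of $W^i_t-W^j_t$ is $2c_{ij}t\,\mathrm{Id}$ for some $c_{ij}>0$.
\end{enumerate}
\end{assumption}

If the velocities are distinct and the collisions conserve momentum and energy, then collisions with repeated indices do not contribute to \eqref{eq:Q}. So for these models the condition on the indices is no restriction.

\begin{example}\label{ex:noise}
Condition (2) holds if $W^1,\dots,W^N$ are independent standard Brownian motions. If $d=2$ and the velocities are distinct, then it also holds for $W^i=v_iw^1+v_i^\perp w^2$, with $2c_{ij}=|v_i-v_j|^2$.
\end{example}

\subsection{Solutions}
Set $X^i_t=v_it+\sigma W^i_t$ and $a_i^\sharp(t,x)=a_i(t,x+X_t^i)$. For $i\neq j$, the generator of $X^i-X^j$ is
\[
L_{ij}=\sigma^2c_{ij}\Delta+(v_i-v_j)\cdot\nabla .
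\]

\begin{definition}\label{d:sol}
Let $\tau$ be a bounded stopping time.
\begin{enumerate}[{\rm(1)}]
\item Let $a$ be adapted with paths in $C([0,\tau];L^1(\T^d;\R^N))$ and with $a(0)$ deterministic. Let $\alpha$ be progressively measurable with paths in $L^1(0,\tau;L^1(\T^d;\R^N))$. We say that $a$ is \emph{transported with source $\alpha$} on $[0,\tau]$ if a.s.
\[
a_i^\sharp(t)=a_i(0)+\int_0^t\alpha_i^\sharp(s)\,ds\qquad\text{for all }t\leq\tau\text{ and all }i.
\]
\item A process $f\geq0$ is a \emph{solution} to \eqref{eq:DBE} on $[0,\tau]$ if $f(0)=f_0$, if a.s.\ $f_if_j\in L^1((0,\tau)\times\T^d)$ for $i\neq j$, and if $f$ is transported with source $Q(f)$. It is \emph{global} if it is a solution on $[0,T]$ for all $T<\infty$.
\item For fixed continuous paths $X^i$ starting at $0$, a function $f$ with the pathwise properties in {\rm(2)} is called a \emph{path solution}.
\end{enumerate}
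\end{definition}

By It\^o's formula for $\langle f_i^\sharp(t),\psi(\cdot+X_t^i)\rangle$ with $\psi$ smooth, solutions satisfy \eqref{eq:DBE} in the sense of distributions. If $a$ is transported with source $\alpha$, then $a_i^\sharp(\cdot,x)$ is absolutely continuous for a.e.\ $x$. Hence $(|a_i|)_i$ is transported with source $(\operatorname{sgn}(a_i)\alpha_i)_i$. Likewise, if $\varphi$ is $C^1$ and Lipschitz on the range of $a$, then $(\varphi(a_i))_i$ is transported with source $(\varphi'(a_i)\alpha_i)_i$.

The local theory for bounded data is the same as for $\sigma=0$.

\begin{lemma}\label{l:local}
Let $0\leq f_0\in L^\infty$. For any continuous paths $X^i$ starting at $0$ there is a unique maximal locally bounded path solution $f$, defined on an interval $[0,\tau^*)$. The map $t\mapsto\|f(t)\|_\infty$ is continuous, and it tends to $\infty$ at $\tau^*$ if $\tau^*<\infty$. If $f_0\in C^k$, then $f\in C([0,\tau^*);C^k)$. For $X^i$ as above, $f$ is adapted and $\tau_n^*:=\inf\{t<\tau^*:\|f(t)\|_\infty\geq n\}$ is a stopping time.
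\end{lemma}

Here and below $\inf\varnothing=\infty$.

\begin{proof}
Write $Q_i(z)=g_i(z)-z_i\ell_i(z)$, where $g_i$ is the gain term in \eqref{eq:Q}, and replace it by $g_i(z_+)-z_i\ell_i(z_+)$. Translations are isometries of $L^\infty$. Hence Picard iteration for $f^\sharp$ converges uniformly on an interval whose length depends only on $\|f_0\|_\infty$, and the iterates at time $t$ depend only on the paths up to time $t$. Variation of constants gives $f\geq0$. By Gronwall's lemma, $f$ is unique. The derivatives of order $k$ solve a linear system with locally bounded coefficients and with a source containing only lower derivatives. So the $C^k$-regularity persists on $[0,\tau^*)$.
\end{proof}

\subsection{Inequalities for the collision term}
Let $z,\tilde z\in[0,\infty)^N$ and $\xi\in\R^N$. The symmetries of $A_{ij}^{kl}$ give
\begin{equation}\label{eq:sym}
\begin{aligned}
\sum_i\xi_iQ_i(z)&=\frac12\sum_{i,j,k,l}A_{ij}^{kl}z_iz_j(\xi_k+\xi_l-\xi_i-\xi_j)\\
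&=-\frac14\sum_{i,j,k,l}A_{ij}^{kl}(z_kz_l-z_iz_j)(\xi_k+\xi_l-\xi_i-\xi_j).
\end{aligned}
\end{equation}
In particular, $\sum_iQ_i=0$. Since only products with distinct indices appear in $Q$, we also have
\begin{equation}\label{eq:Lip}
\sum_i|Q_i(z)-Q_i(\tilde z)|\leq2\Lambda\sum_{i\neq j}|z_i-\tilde z_i|(z_j+\tilde z_j),\qquad Q_i(z)\leq\Lambda\sum_{l:\,l\neq i}z_l^2 .
\end{equation}
The next lemma provides the small constant mentioned in Subsection \ref{ss:method}. Note that $P_\varphi=\eps\varphi$ if $\varphi(s)=s^{1+\eps}$.

\begin{lemma}\label{l:convex}
Let $\varphi\in C^1([0,\infty))$ be convex with $\varphi(0)=0$, and set $P_\varphi(s)=s\varphi'(s)-\varphi(s)$. Then
\[
\sum_i\varphi'(z_i)Q_i(z)\leq\Lambda\sum_{i\neq j}P_\varphi(z_i)z_j,\qquad z\in[0,\infty)^N .
\]
\end{lemma}

\begin{proof}
Since $P_\varphi(r)=\int_0^rt\,d\varphi'(t)$, we have
\begin{equation}\label{eq:P}
0\leq s(\varphi'(r)-\varphi'(s))\leq P_\varphi(r)\qquad\text{for }0\leq s\leq r.
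\end{equation}
Let $z_m\geq z_n$, with $m\neq n$, be the two largest entries of $z$, and set $\xi_i=\varphi'(z_i)$. Fix distinct $i,j,k,l$, labelled so that $z_i\geq z_j$. Then $z_i\leq z_m$, $z_j\leq z_n$ and $\xi_k+\xi_l\leq\xi_m+\xi_n$. By \eqref{eq:P},
\begin{align*}
z_iz_j(\xi_k+\xi_l-\xi_i-\xi_j)&\leq z_j\,z_i(\xi_m-\xi_i)+z_i\,z_j(\xi_n-\xi_j)\\
&\leq z_nP_\varphi(z_m)+z_mP_\varphi(z_n).
\end{align*}
It remains to insert this in the first line of \eqref{eq:sym}.
\end{proof}

As a first consequence, the $H$-theorem holds without any further regularity.

\begin{lemma}\label{l:H}
Let $f$ be a path solution on $[0,T]$ with $\Ent(f_0)<\infty$. Then $\|f(t)\|_1=\|f_0\|_1$ and $\Ent(f(t))\leq\Ent(f_0)$ for all $t\leq T$.
\end{lemma}

\begin{proof}
Mass is conserved since $\sum_iQ_i=0$. Define $\varphi_n$ by $\varphi_n(0)=0$ and $\varphi_n'(s)=\log((s\vee n^{-1})\wedge n)$. Then $P_{\varphi_n}(s)\leq s$, $-1\leq\varphi_n\leq h$, and $\varphi_n\to h-1$ pointwise. With $D_n=\sum_i\varphi_n'(f_i)Q_i(f)$, the chain rule gives
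\begin{equation}\label{eq:Hn}
\sum_i\int\varphi_n(f_i(t))\,dx=\sum_i\int\varphi_n(f_{0,i})\,dx+\int_0^t\!\!\int D_n\,dx\,ds .
\end{equation}
By Lemma \ref{l:convex}, $D_n$ is bounded from above by the integrable function $\Lambda\sum_{i\neq j}f_if_j$. At each point we have $D_n\leq0$ for large $n$. Indeed, consider a term in the second line of \eqref{eq:sym}. If both products are positive, use the monotonicity of the logarithm. If exactly one of them vanishes, use $\varphi_n'(0)\to-\infty$. If both vanish, the term is zero.

Now let $n\to\infty$ in \eqref{eq:Hn}. Fatou's lemma applies to the first and the last term, and dominated convergence to the second.
\end{proof}

\section{The stochastic interaction estimate}\label{s:inter}

\subsection{The kernels}
We need one kernel which works for all the operators $L_{ij}$. Set
\[
\kappa=\sigma^2\min_{i\neq j}c_{ij},\qquad\nu=\kappa^{-1}\max_{i,j}|v_i-v_j| .
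\]
Let $\omega_d$ be the area of the unit sphere in $\R^d$. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. For $0<R\leq\frac14$ and $0<\delta<R/2$ let
\begin{align*}
G_R(x)&=\frac1{\kappa\omega_d}\int_{|x|}^\infty e^{\nu r}r^{1-d}\chi(r/R)\,dr,\qquad G_{R,\delta}=G_R-G_\delta,\\
k_R(x)&=-\frac{\chi'(|x|/R)}{\omega_dR\,|x|^{d-1}} .
\end{align*}
These functions are supported in $\{|x|\leq R\}$, and we regard them as functions on $\T^d$. The function $G_{R,\delta}$ is constant near the origin and smooth, and $0\leq G_{R,\delta}\leq G_R$. The family $(k_\delta)_{\delta>0}$ is a standard mollifier. Moreover,
\begin{equation}\label{eq:Gbound}
G_R(x)\leq C_0\log_+\frac R{|x|}\ \ \text{if }d=2,\qquad G_R(x)\leq C_0|x|^{2-d}\one_{\{|x|\leq R\}}\ \ \text{if }d\geq3,
\end{equation}
where $C_0=e^\nu/(\kappa\omega_d)$. In particular,
\begin{equation}\label{eq:Gp}
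\lim_{R\downarrow0}\|G_R\|_{L^{p'}}=0\qquad\text{if }\tfrac d2<p<\infty,\quad\tfrac1p+\tfrac1{p'}=1.
\end{equation}

\begin{lemma}\label{l:kernel}
For $i\neq j$ one has $L_{ij}G_{R,\delta}\leq-k_\delta+C_R$, where
\[
C_R=e^\nu\|k_R\|_{L^\infty}\frac{\max_{k\neq l}c_{kl}}{\min_{k\neq l}c_{kl}} .
\]
\end{lemma}

\begin{proof}
Write $r=|x|$ and $g=-\partial_rG_{R,\delta}\geq0$. Then
\[
\Delta G_{R,\delta}+\nu|\nabla G_{R,\delta}|=-r^{1-d}e^{\nu r}\partial_r\big(e^{-\nu r}r^{d-1}g\big)=\kappa^{-1}e^{\nu r}(k_R-k_\delta).
\]
Since $|v_i-v_j|\leq\nu\sigma^2c_{ij}$, the function $L_{ij}G_{R,\delta}$ is at most $\sigma^2c_{ij}$ times this expression. The claim follows from $\sigma^2c_{ij}\geq\kappa$.
\end{proof}

\subsection{The bilinear estimate}

\begin{proposition}\label{p:inter}
Let $a,b\geq0$ be transported on $[0,\tau]$ with sources $\alpha,\beta$, and assume that $\bar\beta\leq0$. Then for $0<R\leq\frac14$,
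\[
\E\int_0^\tau\I(a,b)\,dt\leq\langle\bar a(0),G_R*\bar b(0)\rangle+\E\int_0^\tau\Big(\langle(\bar\alpha)_+,G_R*\bar b\rangle+C_R\|a\|_1\|b\|_1\Big)dt .
\]
\end{proposition}

\begin{proof}
We have $\|b(t)\|_1\leq\|b(0)\|_1$. By stopping and monotone convergence, we may assume that $\|a(t)\|_1$ is bounded as well. Put
\[
\Gamma_{ij}(t,z)=\iint G_{R,\delta}(x-y+z)\,a_i^\sharp(t,x)\,b_j^\sharp(t,y)\,dx\,dy .
\]
This adapted field is smooth in $z$. It is absolutely continuous in $t$, and so are all its $z$-derivatives. Furthermore,
\[
Y_t:=\langle\bar a(t),G_{R,\delta}*\bar b(t)\rangle=\sum_{i,j}\Gamma_{ij}(t,X^i_t-X^j_t).
\]
Hence It\^o's formula gives
\[
dY=\Big(\langle\bar\alpha,G_{R,\delta}*\bar b\rangle+\langle\bar a,G_{R,\delta}*\bar\beta\rangle+\sum_{i\neq j}\langle a_i,(L_{ij}G_{R,\delta})*b_j\rangle\Big)dt+dM .
\]
The stochastic integral $M$ has bounded integrands, so $\E M_\tau=0$. The first term in the bracket is at most $\langle(\bar\alpha)_+,G_R*\bar b\rangle$, and the second is nonpositive. We estimate the third by Lemma \ref{l:kernel}, and use $Y_\tau\geq0$. This yields the assertion with $\I(a,k_\delta*b)$ in place of $\I(a,b)$. For each $(t,\omega)$ we have $k_\delta*b_j\to b_j$ a.e.\ on $\T^d$ as $\delta\downarrow0$. Fatou's lemma completes the proof.
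\end{proof}

\subsection{Absorbing critical sources}
All the estimates of Section \ref{s:main}, up to the final step to $L^\infty$, come from the following result.

\begin{proposition}\label{p:absorb}
Let $a,b$ be as in Proposition \ref{p:inter}, with $\tau\leq T$. Assume that for some $\theta>0$, a.s.\ on $[0,\tau]$,
\[
\bar\alpha\leq\theta\sum_{i\neq j}a_ib_j\qquad\text{and}\qquad\theta\,\|G_R*\bar b(t)\|_{L^\infty}\leq\tfrac12 .
\]
Set $\gamma=2\theta C_R\|b(0)\|_1$. Then
\[
\E\sup_{t\leq\tau}\|a(t)\|_1\leq2e^{\gamma T}\|a(0)\|_1,\qquad\theta\,\E\int_0^\tau\I(a,b)\,dt\leq2e^{\gamma T}\|a(0)\|_1 .
\]
\end{proposition}

\begin{proof}
The process $S_t=\|a(0)\|_1+\int_0^t\|(\bar\alpha)_+\|_{L^1}ds$ is continuous and nondecreasing, and $\|a(t)\|_1\leq S_t$. By stopping, we may assume that it is bounded. Let $y(t)=\E S_{t\wedge\tau}$. The hypotheses and Proposition \ref{p:inter} imply
\begin{equation}\label{eq:y}
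y(t)-y(0)\leq\theta\,\E\int_0^{t\wedge\tau}\I(a,b)\,ds\leq\frac12y(t)+\frac\gamma2\int_0^ty(s)\,ds .
\end{equation}
Thus $y(t)\leq2y(0)+\gamma\int_0^ty\,ds$, and Gronwall's lemma gives $y(t)\leq2e^{\gamma t}y(0)$. This is the first estimate. The second follows by inserting it in the right-hand side of \eqref{eq:y}.
\end{proof}

Let $\eps>0$. We call $\varphi\in C^1([0,\infty))$ \emph{$\eps$-admissible} if it is convex and nonnegative, $\varphi(0)=0$ and $P_\varphi\leq\eps\varphi$. In this case we write $\Phi(f)=\sum_i\int\varphi(f_i)\,dx$.

\begin{corollary}\label{c:phi}
Let $f$ be a solution on $[0,\tau]$ with $\tau\leq T$, and let $\varphi$ be $\eps$-admissible. If a.s.\ $\Lambda\eps\|G_R*\bar f(t)\|_{L^\infty}\leq\frac12$ on $[0,\tau]$, then
\[
\E\sup_{t\leq\tau}\Phi(f(t))\leq2\exp\big(2\Lambda\eps C_R\|f_0\|_1T\big)\,\Phi(f_0).
\]
\end{corollary}

\begin{proof}
Let $\varphi_n$ be the $C^1$-function which equals $\varphi$ on $[0,n]$ and is affine on $[n,\infty)$. It is Lipschitz, and $P_{\varphi_n}(s)=P_\varphi(s\wedge n)\leq\eps\varphi_n(s)$. By Lemma \ref{l:convex}, Proposition \ref{p:absorb} applies with $a_i=\varphi_n(f_i)$, $b=f$ and $\theta=\Lambda\eps$. Since $\varphi_n\uparrow\varphi$, the claim follows by monotone convergence.
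\end{proof}

\section{Global well-posedness in two dimensions}\label{s:main}

\subsection{Statement of the main result}
We say that a set $K$ of nonnegative functions $g\in L^1(\T^2;\R^N)$ has \emph{uniformly integrable entropy} if $\{h(g_i):g\in K,\ 1\leq i\leq N\}$ is uniformly integrable.

\begin{theorem}\label{t:main}
Let Assumption \ref{ass:main} hold with $d=2$, and let $\sigma>0$. Let $f_0\geq0$ satisfy $\Ent(f_0)<\infty$. Then:
\begin{enumerate}[{\rm(1)}]
\item\label{it:ex} {\rm(Existence and uniqueness)} The problem \eqref{eq:DBE} has a global solution $f$, which is unique up to indistinguishability. Almost surely, $\|f(t)\|_1=\|f_0\|_1$ and $\Ent(f(t))\leq\Ent(f_0)$ for all $t\geq0$.
\item\label{it:reg} {\rm(Regularity)} If $f_0\in L^p$ with $p\in(1,\infty]$, then a.s.\ $\sup_{t\leq T}\|f(t)\|_p<\infty$ for all $T<\infty$. If $f_0\in C^k$ with $k\geq0$, then a.s.\ $f\in C([0,\infty);C^k)$.
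\item\label{it:cont} {\rm(Continuous dependence)} Let $(f_0^n)_{n\geq1}$ have uniformly integrable entropy and converge to $f_0$ in $L^1$. Then the corresponding solutions converge to $f$ in probability in $C([0,T];L^1)$, for all $T<\infty$.
\end{enumerate}
\end{theorem}

The proof is given in Subsection \ref{ss:proof}, after some preparation.

\subsection{A blow-up criterion}
The next result holds in any dimension. The threshold $d/2$ is the one predicted by scaling.

\begin{proposition}\label{p:blowup}
Let $0\leq f_0\in L^\infty$, and let $(f,\tau^*)$ be as in Lemma \ref{l:local}. Then for all $p\in(\frac d2,\infty)$,
\[
\P\Big(\tau^*<\infty,\ \sup_{t<\tau^*}\|f(t)\|_p<\infty\Big)=0 .
\]
\end{proposition}

\begin{proof}
Fix $T<\infty$, $M>\|f_0\|_p$ and $q=2d$. For $n>\|f_0\|_\infty$ let
\[
\tau=T\wedge\tau_n^*\wedge\inf\{t<\tau^*:\|f(t)\|_p>M\}.
\]
The constants below may depend on $T$, $M$, $p$ and $f_0$, but not on $n$.

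\textit{Step 1: $\E\sup_{t\leq\tau}\|f(t)\|_{3q}^{3q}\leq C$}.
On $[0,\tau]$ we have $\|G_R*\bar f\|_{L^\infty}\leq NM\|G_R\|_{L^{p'}}$. By \eqref{eq:Gp} we can choose $R$, independently of $n$, so that Corollary \ref{c:phi} applies with $\varphi(s)=s^{3q}$ and $\eps=3q-1$.

\textit{Step 2: For $l\neq i$, the function $J_{il}(x)=\int_0^\tau f_l(t,x+X^i_t)^2\,dt$ satisfies $\E\|J_{il}\|_{L^\infty}^q\leq C$}.
Let $Z=X^i-X^l$, $b=(f_l^\sharp)^2$ and $\beta=\partial_tb=2f_l^\sharp\,Q_l(f)^\sharp$. Then $J_{il}(x)=\int_0^\tau b(t,x+Z_t)\,dt$. Set $u=(1-L_{il})^{-1}b$, so that $L_{il}u=u-b$. It\^o's formula for $u(t,x+Z_t)$ yields
\begin{equation}\label{eq:Tanaka}
\begin{aligned}
J_{il}(x)={}&u(0,x)-u(\tau,x+Z_\tau)+\int_0^\tau\big(u+(1-L_{il})^{-1}\beta\big)(t,x+Z_t)\,dt\\
&+\sigma\int_0^\tau\nabla u(t,x+Z_t)\cdot d(W^i_t-W^l_t).
\end{aligned}
\end{equation}
The operator $(1-L_{il})^{-1}$ is bounded from $L^q(\T^d)$ into $W^{2,q}(\T^d)$. This controls the first line of \eqref{eq:Tanaka} in $W^{1,q}$. To the stochastic integral and its gradient we apply the Burkholder--Davis--Gundy inequality for fixed $x$, and then integrate in $x$. As $q>d$, Sobolev embedding gives
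\begin{align*}
\E\|J_{il}\|_{L^\infty}^q\lesssim\E\|J_{il}\|_{W^{1,q}}^q&\lesssim\E\sup_{t\leq\tau}\big(\|b(t)\|_{L^q}^q+\|\beta(t)\|_{L^q}^q\big)\\
&\lesssim1+\E\sup_{t\leq\tau}\|f(t)\|_{3q}^{3q}.
\end{align*}
Strictly speaking, this argument is applied to $k_\delta*b$, for which \eqref{eq:Tanaka} holds pointwise and can be differentiated in $x$. It bounds $k_\delta*J_{il}$ uniformly in $\delta$, and Fatou's lemma removes the mollifier. The claim now follows from Step 1.

\textit{Step 3: Conclusion}.
By the second inequality in \eqref{eq:Lip}, $0\leq f_i^\sharp(t)\leq f_{0,i}+\Lambda\sum_{l:\,l\neq i}J_{il}$ for $t\leq\tau$. Hence $\E\|f(\tau)\|_\infty^q\leq C$. On the event
\[
\Big\{\tau^*\leq T,\ \sup_{t<\tau^*}\|f(t)\|_p\leq M\Big\}
\]
we have $\|f(\tau)\|_\infty=n$. Its probability is therefore at most $Cn^{-q}$ for all large $n$, and so it is zero. Since $T$ and $M$ can be taken arbitrarily large, the proof is complete.
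\end{proof}

\subsection{The role of the entropy}
Let $d=2$ for the rest of this section.

\begin{lemma}\label{l:pot}
For $g\geq0$ one has $\|G_{1/4}*\bar g\|_{L^\infty}\leq C_0(\Ent(g)+N)$. If $K$ has uniformly integrable entropy, then
\[
\lim_{R\downarrow0}\,\sup_{g\in K}\|G_R*\bar g\|_{L^\infty}=0 .
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:Gbound} and Young's inequality $st\leq h(s)+e^t$, with $s=g_i(y)$ and $t=\log(R/|x-y|)$. This gives
\[
G_R*g_i(x)\leq C_0\Big(\int_{\{|x-y|<R\}}h(g_i(y))\,dy+2\pi R^2\Big),
\]
which implies both claims.
\end{proof}

For unbounded data we need a version of the de la Vall\'ee Poussin lemma.

\begin{lemma}\label{l:VP}
Let $K$ have uniformly integrable entropy, and let $\eps\in(0,1]$. Then there is an $\eps$-admissible $\varphi$ such that $\sup_{g\in K}\Phi(g)\leq1$ and $\varphi(s)/h(s)\to\infty$ as $s\to\infty$.
\end{lemma}

\begin{proof}
For $M\geq1$ let $\psi_M(s)=s\log(1+y)$, where $y=(s/M)^\eps$. Then
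\[
\psi_M'(s)=\log(1+y)+\frac{\eps y}{1+y},\qquad P_{\psi_M}(s)=\frac{\eps sy}{1+y}\leq\eps\psi_M(s).
\]
Since $\psi_M'$ is increasing, $\psi_M$ is $\eps$-admissible. Moreover, $\psi_M(s)\leq s\log(2+s)\lesssim1+h(s)$, and $\psi_M\to0$ locally uniformly as $M\to\infty$. By uniform integrability, there are $M_k\geq2^k$ with
\[
\sup_{g\in K}\sum_i\int\psi_{M_k}(g_i)\,dx\leq2^{-k},\qquad k\geq1.
\]
Let $\varphi=\sum_{k\geq1}\psi_{M_k}$. This series converges locally in $C^1$ because $\psi_M'\leq2y$, so $\varphi$ is $\eps$-admissible. Finally, $\psi_{M_k}(s)/h(s)\to\eps$ as $s\to\infty$ for each $k$, and hence $\varphi(s)/h(s)\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $T<\infty$ and a set $K$ with uniformly integrable entropy. Mass and entropy are bounded on $K$. Choose $\eps\in(0,1]$ such that
\[
\Lambda\eps\,C_0\Big(\sup_{g\in K}\Ent(g)+N\Big)\leq\frac12 .
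\]
By Lemmas \ref{l:H} and \ref{l:pot}, every solution with initial value in $K$ satisfies the hypothesis of Corollary \ref{c:phi} with $R=\frac14$, for as long as it exists. So there is a constant $C_*=C_*(K,T)$ such that
\begin{equation}\label{eq:apriori}
\E\sup_{t\leq\tau}\Phi(f(t))\leq C_*\Phi(f(0))
\end{equation}
for every $\eps$-admissible $\varphi$ and every solution $f$ on $[0,\tau]$ with $\tau\leq T$ and $f(0)\in K$.

\textit{Step 1: If $f_0\in L^\infty$, then $\tau^*=\infty$ a.s}.
Take $K=\{f_0\}$, $\varphi(s)=s^{1+\eps}$ and $\tau=\tau_n^*\wedge T$ in \eqref{eq:apriori}, and let $n\to\infty$. This shows that
\[
\sup_{t<\tau^*\wedge T}\|f(t)\|_{1+\eps}<\infty\quad\text{a.s.}
\]
Since $1+\eps>d/2$, Proposition \ref{p:blowup} gives $\P(\tau^*\leq T)=0$.

\textit{Step 2: Stability}.
Let $f,\tilde f$ be solutions on $[0,T]$ with initial values in $K$, and set
\[
D(f,\tilde f)=\sup_{t\leq T}\|f(t)-\tilde f(t)\|_1+\sum_{i\neq j}\int_0^T\|f_if_j-\tilde f_i\tilde f_j\|_{L^1}\,dt .
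\]
We claim that for every $M\geq2$ there is a constant $C(M,K,T)$ such that
\begin{equation}\label{eq:stab}
\P\big(D(f,\tilde f)>\lambda\big)\leq\frac{2C_*}M+\frac{C(M,K,T)}\lambda\|f(0)-\tilde f(0)\|_1,\qquad\lambda>0 .
\end{equation}
Let $\varphi$ be as in Lemma \ref{l:VP}, and put
\[
\tau_M=T\wedge\inf\{t\leq T:\Phi(f(t))+\Phi(\tilde f(t))>M\}.
\]
The functional $\Phi$ is lower semicontinuous on $L^1$, and the paths are continuous in $L^1$. Hence $\tau_M$ is a stopping time, and $\Phi(f)+\Phi(\tilde f)\leq M$ on the closed interval $[0,\tau_M]$. By \eqref{eq:apriori},
\begin{equation}\label{eq:tauM}
\P(\tau_M<T)\leq2C_*/M .
\end{equation}
The set $\{g\geq0:\Phi(g)\leq M\}$ has uniformly integrable entropy, since $\varphi/h\to\infty$. By Lemma \ref{l:pot} there is a deterministic function $\eta_M$, independent of $f$ and $\tilde f$, such that
\begin{equation}\label{eq:small}
\sup_{t\leq\tau_M}\Big\|G_R*\sum_i(f_i+\tilde f_i)(t)\Big\|_{L^\infty}\leq\eta_M(R),\qquad\lim_{R\downarrow0}\eta_M(R)=0 .
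\end{equation}
Choose $R$ with $2\Lambda\eta_M(R)\leq\frac12$. By \eqref{eq:Lip}, Proposition \ref{p:absorb} applies on $[0,\tau_M]$ with
\[
a_i=|f_i-\tilde f_i|,\qquad b_i=f_i+\tilde f_i,\qquad\theta=2\Lambda .
\]
Since $|f_if_j-\tilde f_i\tilde f_j|\leq a_ib_j+a_jb_i$, it gives
\[
\E\big[\one_{\{\tau_M=T\}}D(f,\tilde f)\big]\leq C(M,K,T)\|f(0)-\tilde f(0)\|_1 .
\]
Together with \eqref{eq:tauM}, this proves \eqref{eq:stab}.

\textit{Step 3: \eqref{it:ex} and \eqref{it:cont} hold}.
Uniqueness follows from \eqref{eq:stab} with $K=\{f_0\}$ by letting $M\to\infty$.

For existence, let $f^n$ be the global solution with initial value $(f_{0,i}\wedge n)_i$ provided by Step 1. These initial values converge to $f_0$ in $L^1$. They have uniformly integrable entropy because $h(s\wedge n)\leq h(s)$. By \eqref{eq:stab}, $D(f^n,f^m)\to0$ in probability as $n,m\to\infty$. Hence, along a subsequence, a.s.\ $f^n\to f$ in $C([0,T];L^1)$ and $f_i^nf_j^n\to f_if_j$ in $L^1((0,T)\times\T^2)$ for $i\neq j$. The limit $f$ is nonnegative and adapted, and it is a solution on $[0,T]$. By uniqueness, the solutions obtained for different $T$ are consistent.

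The statements on mass and entropy are contained in Lemma \ref{l:H}. Assertion \eqref{it:cont} follows from \eqref{eq:stab} with $K=\{f_0\}\cup\{f_0^n:n\geq1\}$.

\textit{Step 4: \eqref{it:reg} holds}.
Let $f_0\in L^p$ with $p<\infty$, and define $\tau_M$ as in Step 2 with $\tilde f=f$. By \eqref{eq:small}, Corollary \ref{c:phi} applies on $[0,\tau_M]$ to the $(p-1)$-admissible function $s\mapsto s^p$, if $R$ is small enough. Thus $\sup_{t\leq\tau_M}\|f(t)\|_p<\infty$ a.s., and we let $M\to\infty$ using \eqref{eq:tauM}.

If $f_0\in L^\infty$, then by uniqueness $f$ is the solution from Step 1. The remaining assertions follow from Lemma \ref{l:local}.
\end{proof}

\section{Higher dimensions}\label{s:higher}

In this section $d\geq3$. The results apply in particular to Broadwell's original model with six velocities.

\subsection{Global distributional solutions}
The entropy is now supercritical. Nevertheless, Proposition \ref{p:inter} makes the collision term uniformly integrable, so no renormalization is needed. The missing velocity averaging is replaced by averaging along the paths $X^i-X^j$, in the spirit of \cite{CG}.

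\begin{theorem}\label{t:weak}
Let Assumption \ref{ass:main} hold and let $\sigma>0$. Let $0\leq f_0\in L^p(\T^d;\R^N)$ with $p>\frac{2d}{d+2}$. Then, for almost every realization of the noise, \eqref{eq:DBE} has a global path solution.
\end{theorem}

\begin{proof}
\textit{Step 1: Approximation}.
Replace $Q$ by $Q^n(z)=(1+\bar z/n)^{-1}Q(z)$, and $f_{0,i}$ by $(f_{0,i}\vee n^{-1})\wedge n$. On $[0,\infty)^N$ the map $Q^n$ is locally Lipschitz and has linear growth, and $Q_i^n(z)\geq-\Lambda nz_i$. The proof of Lemma \ref{l:local} therefore gives a global adapted solution $f^n$. On bounded time intervals it is bounded from above and away from zero.

By \eqref{eq:sym}, $\sum_ih'(f_i^n)Q_i^n(f^n)\leq0$. Hence $\Ent(f^n(t))\leq\Ent(f_0)$, and we can apply Proposition \ref{p:inter} with $a_i=b_i=h(f_i^n)$. Writing $\eta_0=\sum_ih(f_{0,i})$, we obtain
\[
\E\int_0^T\I\big(h(f^n),h(f^n)\big)\,dt\leq\langle\eta_0,G_{1/4}*\eta_0\rangle+C_{1/4}\Ent(f_0)^2\,T .
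\]
The right-hand side is finite by \eqref{eq:Gbound} and the Hardy--Littlewood--Sobolev inequality, since $\eta_0\in L^{2d/(d+2)}$. By Fatou's lemma, a.s.
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\int_0^\infty e^{-t}\,\I\big(h(f^n),h(f^n)\big)\,dt<\infty .
\end{equation}

\textit{Step 2: Almost surely, the operators
\[
\mathcal K^{ij}_Ju=\int_Ju(\cdot+X_t^i-X_t^j)\,dt
\]
are compact on $L^2(\T^d)$, for all $i\neq j$ and all intervals $J$ with rational endpoints}.
For $k\in\Z^d\setminus\{0\}$ let $e_k(t)=\exp(2\pi\mathrm i\,k\cdot(X_t^i-X_t^j))$. By It\^o's formula, $de_k=\lambda_ke_k\,dt+dM_k$, where $|\lambda_k|\geq4\pi^2\kappa|k|^2$ and the integrand of the martingale $M_k$ is bounded by $C|k|$. Consequently,
\[
\E\Big|\int_Je_k\,dt\Big|^{2d}\leq C_J|k|^{-2d}.
\]
This is summable in $k$. So the symbol of the Fourier multiplier $\mathcal K_J^{ij}$ a.s.\ vanishes at infinity, which proves the claim.

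\textit{Step 3: Weak compactness}.
Fix a realization for which \eqref{eq:liminf} and Step 2 hold, and pass to a subsequence along which the integrals in \eqref{eq:liminf} are bounded. For $M\geq2$ we have $(s-M)_+\leq h(s)/\log M$ and $s\leq2+h(s)$. Therefore, for $i\neq j$,
\begin{equation}\label{eq:trunc}
\big\|f_i^nf_j^n-(f_i^n\wedge M)(f_j^n\wedge M)\big\|_{L^1((0,T)\times\T^d)}+\sup_{t\leq T}\big\|(f_i^n(t)-M)_+\big\|_{L^1}\leq\frac{C_T}{\log M},
\end{equation}
with $C_T$ independent of $n$ and $M$. In particular, the products $f_i^nf_j^n$ are uniformly integrable on $(0,T)\times\T^d$. It follows that $Q^n(f^n)-Q(f^n)\to0$ in $L^1((0,T)\times\T^d)$, and that the maps $t\mapsto(f^n)^\sharp(t)$ are equicontinuous in $L^1$. Their truncations at height $M$ are then equicontinuous in $L^2$.

By the Dunford--Pettis and Arzel\`a--Ascoli theorems, there is a further subsequence such that, for all $t$, $T$, $i\neq j$ and all integers $M\geq2$,
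\begin{gather*}
f_i^n(t)\rightharpoonup f_i(t)\ \text{ in }L^1(\T^d),\qquad f_i^n(t)\wedge M\rightharpoonup g_i^M(t)\ \text{ in }L^2(\T^d),\\
f_i^nf_j^n\rightharpoonup\pi_{ij}\ \text{ in }L^1((0,T)\times\T^d).
\end{gather*}
Once we know that $\pi_{ij}=f_if_j$, we can pass to the limit in the integral equation and conclude that $f$ is a path solution.

\textit{Step 4: $\pi_{ij}=f_if_j$}.
Fix $M$ and put $u^n_i=f^n_i\wedge M$. For $\psi\in L^\infty(\T^d)$, a rational interval $J\subseteq[0,T]$ and $t_0\in J$, equicontinuity gives
\[
\int_J\!\int\psi(x-X_t^i)\,u_i^nu_j^n\,dx\,dt=\big\langle\psi\,(u_i^n)^\sharp(t_0),\mathcal K_J^{ij}(u_j^n)^\sharp(t_0)\big\rangle+o(|J|)
\]
as $|J|\to0$, uniformly in $n$ and in the position of $J$. The same holds with $g^M$ in place of $u^n$. By Step 2, the pairing on the right converges, as $n\to\infty$, to the one for $g^M$. Subdividing $J$ into short intervals, we see that the left-hand side converges to the one for $g^M$ as well.

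The functions $\one_J(t)\psi(x-X_t^i)$ span a dense subspace of $L^2((0,T)\times\T^d)$. Hence $u_i^nu_j^n\rightharpoonup g_i^Mg_j^M$ in that space. Now \eqref{eq:trunc} shows that, as $M\to\infty$, $g_i^Mg_j^M\to\pi_{ij}$ in $L^1$ and $g_i^M\uparrow f_i$ a.e. Thus $\pi_{ij}=f_if_j$.
\end{proof}

\subsection{Large noise}
For bounded data, the probability of blow-up before a given time decays faster than any power of $\sigma$.

\begin{proposition}\label{p:large}
Let $p\in(\frac d2,\infty)$. There is a constant $C$ such that for all $\sigma\geq1$, $T<\infty$ and $0\leq f_0\in L^\infty$,
\[
\P(\tau^*\leq T)\leq Ce^{C\|f_0\|_1T}\sigma^{-2p}\|f_0\|_p^p .
\]
\end{proposition}

\begin{proof}
For $\sigma\geq1$ the constants $\nu$, $C_{1/4}$ and $\sigma^2\|G_{1/4}\|_{L^{p'}}$ are bounded. So there is $c>0$, independent of $\sigma$, such that $\|g\|_p\leq c\sigma^2$ implies $\Lambda(p-1)\|G_{1/4}*\bar g\|_{L^\infty}\leq\frac12$. We may assume that $\|f_0\|_p<c\sigma^2$, since otherwise the estimate is trivial.

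Let $\tau=\inf\{t<\tau^*:\|f(t)\|_p\geq c\sigma^2\}$. Apply Corollary \ref{c:phi} with $\varphi(s)=s^p$ on $[0,\tau\wedge\tau_n^*\wedge T]$, and let $n\to\infty$. By Chebyshev's inequality, $\P(\tau\leq T)$ satisfies the asserted bound. By Proposition \ref{p:blowup}, $\P(\tau^*\leq T)\leq\P(\tau\leq T)$.
\end{proof}

\subsection{Fractional noise}\label{ss:frac}
If the noise is rough enough in time, then $L^1$ is subcritical. In that case Tartar's one-dimensional argument (see \cite{Tar}) applies path by path.

\begin{proposition}\label{p:frac}
Let $W^1,\dots,W^N$ be independent $d$-dimensional fractional Brownian motions with Hurst index $H<1/d$, and let $\sigma>0$. Then a.s., for all $0\leq f_0\in L^\infty$, the path solution of Lemma \ref{l:local} is global.
\end{proposition}

\begin{proof}
Fix $T<\infty$. For $Hd<1$, fractional Brownian motion in $\R^d$ a.s.\ has a local time which is jointly continuous in time and space \cite{Pit}. Adding a linear drift changes its law on $[0,T]$ to an equivalent one \cite{NVV}. Hence a.s., for $i\neq j$ and every interval $J\subseteq[0,T]$, the occupation measure of $(X^i_t-X^j_t)_{t\in J}$ on $\T^d$ has a density bounded by a number $\ell(|J|)$, where $\ell(\delta)\downarrow0$ as $\delta\downarrow0$. Fix such a realization.

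Let $m=\|f_0\|_1>0$, and choose $\delta$ so that $\ell=\ell(\delta)$ satisfies $4\Lambda\ell m<1$. For $t_0\leq t<\tau^*\wedge T$ with $t-t_0\leq\delta$ set
\[
F_i(t)=f_i^\sharp(t_0)+\sum_{j,k,l}A_{ij}^{kl}\int_{t_0}^t(f_kf_l)(s,\cdot+X^i_s)\,ds,\qquad y(t)=\|F(t)\|_1 .
\]
Then $f_l^\sharp(s)\leq F_l(t)$ for $s\in[t_0,t]$. Consequently, for $l\neq i$ and a.e.\ $x$,
\begin{equation}\label{eq:occ}
\int_{t_0}^tf_l(s,x+X_s^i)\,ds\leq\int_{t_0}^tF_l(t,x+X^i_s-X_s^l)\,ds\leq\ell\,y(t).
\end{equation}
Multiplying by $F_i(t,x)$ and integrating, we get $\int_{t_0}^t\langle f_i,f_l\rangle\,ds\leq\ell y(t)^2$. Thus $y\leq m+\Lambda\ell y^2$. Since $y$ is continuous and $y(t_0)=m$, this forces $y\leq2m$. Using \eqref{eq:occ} once more, we obtain
\[
\|f(t)\|_\infty\leq\|f(t_0)\|_\infty+2\Lambda\ell m\sup_{s\in[t_0,t]}\|f(s)\|_\infty .
\]
So $\|f\|_\infty$ at most doubles on each interval of length $\delta$, and therefore $\tau^*>T$.
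\end{proof}

\subsection{Discussion}
The constants in Section \ref{s:inter} degenerate as $\sigma\downarrow0$, and our results do not decide the deterministic problem. For Brownian noise and $d\geq3$, we do not know whether bounded solutions are a.s.\ global. The solutions in Theorem \ref{t:weak} are constructed for each realization separately, and we do not claim that they are unique or adapted.

\end{document}
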